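\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hN}{\widehat{\mathbb{N}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathbf{a}}
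\newcommand{\fb}{\mathbf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Flock}{\operatorname{Lock_F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Prevalence of finite optimization for the Gauss map]{Prevalence of finite optimization for Gauss's continued fraction map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A99; Secondary: 37C20, 37E05, 37A44.}
\keywords{Gauss map, ergodic optimization, typical finite optimization, prevalence, Hunt--Ott conjecture}

\begin{abstract}
For the Gauss map, a typical potential is shown to have a unique limit-maximizing measure, which is finitely supported and persists under perturbation. The set of such potentials is open, dense and prevalent in each of the H\"older, Lipschitz, $C^r$, $C^\infty$ and real analytic classes. The H\"older case contains the typical finite optimization conjecture of Huang, Jenkinson \& Li, together with its measure-theoretic counterpart. For potentials with H\"older derivative, one fixed direction of perturbation suffices: finite optimization holds on an open set of full measure in every line with this direction.
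\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines the optimal measures of typical functions for the Gauss map $G$ of $I\coloneqq[0,1]$, given by
\[
G(0)=0,\qquad G(x)=1/x-\lfloor 1/x\rfloor\quad\text{for }x\in(0,1].
\]
The $G$-invariant Borel probability measures do not form a weak$^*$ closed set, so we work with their closure $\Mb$. For continuous $\phi\colon I\to\R$ put
\[
Q(\phi)\coloneqq\max\Bigl\{\int\phi\dd\mu:\mu\in\Mb\Bigr\},
\]
and call $\mu\in\Mb$ \emph{limit-maximizing} for $\phi$ if it attains this maximum.

Huang, Jenkinson \& Li \cite{HJL25} described $\Mb$ in terms of invariant measures and \emph{finite-continued-fraction (FCF) measures}. The latter are the uniform distributions on the sets
\[
\{0,\ [a_n],\ [a_{n-1},a_n],\ \dots,\ [a_1,\dots,a_n]\},\qquad a_1,\dots,a_n\in\N .
\]
They showed that an FCF measure can be the only limit-maximizing measure throughout an open set of H\"older functions, so that periodic optimization is not typical. Their \emph{typical finite optimization (TFO) conjecture} asserts that every function in some open dense subset of $C^{0,\alpha}(I)$ has a unique limit-maximizing measure, with finite support. They obtained this conclusion for a dense subset of each of two classes: the functions with a maximizing measure of bounded continued fraction type, and those for which $\delta_0$ or an FCF measure is limit-maximizing \cite[Theorems~D and~E]{HJL25}.

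That conjecture is modelled on the topological conjecture of Yuan \& Hunt \cite{YH99}. The earlier prediction of Hunt \& Ott \cite{HO96} concerned smooth potentials, and typicality in the sense of measure. We prove that finite optimization is typical for $G$ in both senses, at every level of regularity from H\"older to analytic.

\subsection{Main results}

Let $\cH$ be the space of entire functions that are real on $\R$, with the topology of locally uniform convergence. Call a space $V$ of functions on $I$ \emph{admissible} if
\begin{itemize}
\item $V=C^{0,\alpha}(I)$ for some $\alpha\in(0,1]$, or $V=C^1(I)$; or
\item $V$ is a topological vector space with continuous inclusions $\cH\subseteq V\subseteq C^{1,\beta}(I)$, for some $\beta\in(0,1]$.
\end{itemize}
Thus $C^r(I)$ and $C^{r,\beta}(I)$ for all $r\in\N$, as well as $C^\infty(I)$, $C^\omega(I)$ and $\cH$, are admissible.

Following \cite{HJL25}, we say that $\phi\in V$ has the \emph{finite locking property}, and write $\phi\in\Flock(V)$, if the uniform distribution on some finite set is the unique limit-maximizing measure of every function in a neighbourhood of $\phi$ in $V$. A Borel set $\mathcal P\subseteq V$ is \emph{prevalent} \cite{HSY92} if there is a random element $\Psi$ of $V$, with compactly supported law, such that for every $\phi\in V$ we have $\phi+\Psi\in\mathcal P$ almost surely.

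\begin{thmx}[Prevalence of finite optimization]\label{t_A}
For every admissible space $V$, the set $\Flock(V)$ is open, dense and prevalent in $V$. The measures that are locked by its members are precisely the periodic orbit measures and the FCF measures.
\end{thmx}

By the last assertion, ``finite'' cannot be replaced by ``periodic'' in any of these spaces. For potentials with H\"older derivative, Theorem~\ref{t_A} comes from a stronger statement, in which the perturbation has one parameter and does not depend on the potential.

\begin{thmx}[A universal direction]\label{t_B}
There is a set $S\subseteq(0,1]$ of Hausdorff dimension zero with the following property. Let $s\in(0,1]\smallsetminus S$, $\beta\in(0,1]$ and $\phi\in C^{1,\beta}(I)$. Then for all $t$ in an open subset of $\R$ of full Lebesgue measure, the function
\[
x\mapsto\phi(x)+te^{-sx}
\]
has a unique limit-maximizing measure. This measure is finitely supported, and is locally constant in $t$.
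\end{thmx}

We also obtain a statement about finite-dimensional families, the setting of \cite{HO96}.

\begin{corx}\label{c_C}
Let $V$ be admissible and $N\in\N$. For a prevalent set of $(\phi_0,\dots,\phi_N)\in V^{N+1}$, the set of $(t_1,\dots,t_N)$ with $\phi_0+\sum_i t_i\phi_i\in\Flock(V)$ is open and has full Lebesgue measure in $\R^N$.
\end{corx}

We do not decide whether $S$ can be taken empty, or whether the exceptional set of $t$ in Theorem~\ref{t_B} has dimension zero.

For expanding maps of compact spaces, periodic optimization on an open dense set of Lipschitz functions is due to Contreras \cite{Co16}; Huang, Lian, Ma, Xu \& Zhang \cite{HLMXZ25} gave another proof, covering uniformly hyperbolic systems. Prevalence was proved on the full shift, for functions with rapidly decaying variations, by Bochi \& Zhang \cite{BZ16} and Ding, Li \& Zhang \cite{DLZ24}. Hao, Koval \& Li \cite{HKL26} recently proved it for Lipschitz functions on subshifts of finite type. For analytic expanding circle maps, Gao, Shen \& Zhang \cite{GSZ25} proved prevalence in spaces of analytic functions, using infinitely many parameters, and deduced density in $C^r$.

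These results concern maps with finitely many branches, and the restriction matters. Huang, Jenkinson, Xu, Xu \& Zhang \cite{HJXXZ26} showed that on $\N^\N$, with its standard metric, periodic optimization holds on an open dense set of Lipschitz functions but is \emph{not} prevalent. Theorem~\ref{t_A} shows that the two notions of typicality agree for the Gauss map and functions on the interval.

In the H\"older case we add to $\phi$ a random series of bump functions, an analogue of the Hilbert bricks of \cite{BZ16}. An estimate in the spirit of the isolation lemma \cite{MVV87} shows that a limit-maximizing measure is then almost equidistributed near every cycle of small action. A related principle, that competing periodic orbits have the same visit frequencies, is central in \cite{HKL26}. We apply our estimate to one extremal cycle, chosen with the help of a quantitative form of the closing lemma of Bressaud \& Quas \cite{BQ07}, and cut cycles at close returns as in \cite{HLMXZ25}. The difficulty particular to $G$ is that large digits allow a trajectory to stay close to a cycle while skipping parts of it. We show that such skips are rare.

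The proof of Theorem~\ref{t_B} has three parts. Unboundedly large digits force a linear condition on the potential at $0$, which fails for almost every $t$. Positive entropy is excluded by the almost everywhere twice differentiability of $t\mapsto Q(\phi+te^{-sx})$; since $\phi$ need not be analytic, this takes the place of the zero entropy theorem of Gao \& Shen \cite{GS24}. Aperiodic sets of zero entropy impose a linear condition from a family of dimension zero. This third part adapts the dichotomy of \cite{GSZ25} between tangencies and Sturmian-like sets, and the flattening conditions of Bousch \cite{Bou00} and Harriss \& Jenkinson \cite{HJ07}.

\subsection{Organisation of the article}
Section~\ref{s_not} fixes notation, and Section~\ref{s_paths} introduces paths and cycles. Extremal cycles are constructed in Section~\ref{s_closing} and used for H\"older and $C^1$ potentials in Section~\ref{s_holder}. Theorem~\ref{t_B} is proved in Section~\ref{s_smooth}, and Theorem~\ref{t_A} and Corollary~\ref{c_C} in Section~\ref{s_proofs}. The appendix shows that every periodic or FCF measure can be locked by a polynomial.

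\section{Notation}\label{s_not}

Let $\hN=\N\cup\{\infty\}$ be the one-point compactification of $\N=\{1,2,\dots\}$. We write $B(x,\delta)$ for the open ball in $I$, $|f|_\alpha$ for the $\alpha$-H\"older seminorm, and $\|f\|_\alpha=\|f\|_\infty+|f|_\alpha$.

For $a_1,\dots,a_n\in\N$ write $[a_1,\dots,a_n]=p_n/q_n$ in lowest terms. The closure of the set of numbers whose continued fraction begins with these digits is a \emph{cylinder of order $n$}; its length is at least $q_n^{-2}/2$. The set $E_M$ of irrationals in $I$ with all digits at most $M$ is compact and Lebesgue null, and $G|_{E_M}$ is conjugate to the full shift on $M$ symbols.

Shannon entropy is denoted by $H$. We use the following standard bound for the relative entropy of two probability measures, valid for every event $\cE$:
\begin{equation}\label{e_KL}
\operatorname{KL}(P\,\|\,P')\ge P(\cE)\log\frac1{P'(\cE)}-\log 2 .
\end{equation}
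The term $\log2$ may be omitted if $P(\cE)=1$.

\section{Paths, cycles and sub-actions}\label{s_paths}

Put $G_a(x)=1/(a+x)$ for $a\in\N$, and $G_\infty=0$. Then $(a,x)\mapsto G_a(x)$ is continuous on $\hN\times I$, and $G_a'=-G_a^2$. For a word $w\in\hN^n$ let $T_w=G_{w_n}\circ\dots\circ G_{w_1}$. The metric $\varrho(x,y)=|\log(1+x)-\log(1+y)|$ satisfies $|x-y|/2\le\varrho(x,y)\le|x-y|$. Since $\frac{1+x}{(a+x)(a+x+1)}\le\frac12$, we have
\begin{equation}\label{e_contr}
\varrho(G_ax,G_ay)\le\tfrac12\varrho(x,y),\qquad |T_w'|\le2^{1-n}.
\end{equation}

A \emph{path} is a finite or infinite sequence $(x_n)$ in $I$ with $x_n=G_{a_n}(x_{n-1})$ for some \emph{digits} $a_n\in\hN$. So paths run in the opposite direction to orbits of $G$. The \emph{length} of a finite path is its number of steps. A bi-infinite path is determined by its digits, which are arbitrary. A \emph{stationary path} is a random bi-infinite path with shift-invariant law, and its \emph{marginal} is the law of $x_0$.

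We need two results of \cite{HJL25}. The first is Lemma~4.4(v) there, after passing to the natural extension. The second is the Ma\~n\'e lemma, Theorem~B and Proposition~6.6 there.

\begin{prop}[\cite{HJL25}]\label{p_HJL}
\leavevmode
\begin{enumerate}
\item $\Mb$ is the set of marginals of stationary paths.
\item For $\alpha\in(0,1]$ there is a constant $K_\alpha$ such that every $\phi\in C^{0,\alpha}(I)$ has a \emph{sub-action}: a function $u$ with $|u|_\alpha\le K_\alpha|\phi|_\alpha$ and
\[
u(x)=\max_{a\in\hN}v(G_ax)\quad\text{for all }x\in I,\qquad\text{where }v\coloneqq\phi-Q(\phi)+u .
\]
\end{enumerate}
\end{prop}

Fix $\phi$ and $u$. The \emph{defect} of a step is $D(x,a)\coloneqq u(x)-v(G_ax)\ge0$. The defect of a path $\gamma=(x_0,\dots,x_n)$ is the sum of the defects of its steps:
\begin{equation}\label{e_defect}
D(\gamma)=u(x_0)-u(x_n)+nQ(\phi)-\sum_{i=1}^n\phi(x_i).
\end{equation}
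A step or path is \emph{calibrated} if its defect vanishes. For a stationary path with marginal $\mu$ we have $\EE D(x_0,a_1)=Q(\phi)-\int\phi\dd\mu$. Hence $\mu$ is limit-maximizing if and only if the path is almost surely calibrated.

A \emph{cycle} of length $p\ge1$ is a path $c=(z_0,\dots,z_p)$ with $z_p=z_0$; its indices are read modulo $p$. By \eqref{e_contr}, each word in $\hN^p$ is the digit sequence of exactly one cycle, which depends continuously on the word. So the cycles of length $p$ form a compact set. Put
\[
\mu_c\coloneqq\frac1p\sum_{i=0}^{p-1}\delta_{z_i}\in\Mb,\qquad A(c)\coloneqq D(c)=p\Bigl(Q(\phi)-\int\phi\dd\mu_c\Bigr).
\]
We call $A(c)$ the \emph{action} of $c$. It vanishes exactly when $\mu_c$ is limit-maximizing.

A cycle is \emph{simple} if $z_0,\dots,z_{p-1}$ are distinct. A simple cycle avoiding $0$ is an irrational periodic orbit of $G$, and for a simple cycle through $0$ the measure $\mu_c$ is $\delta_0$ or an FCF measure. All periodic and FCF measures arise in this way. There are countably many simple cycles, and a calibrated cycle can be cut into calibrated simple cycles.

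\begin{lemma}\label{l_splice}
Let $\phi\in C^{0,\alpha}(I)$. There is a constant $C$ for which the following hold.
\begin{enumerate}
\item Let $\gamma_1,\dots,\gamma_m$ be finite paths of positive length, each ending within distance $\delta$ of the start of the next, cyclically. Then the cycle with the concatenated digits has action at most $\sum_iD(\gamma_i)+Cm\delta^\alpha$.
\item Let $(x_i)$ be a calibrated path, let $m<n$, and suppose that $a_m,a_n\ge M$. Then some cycle of length $n-m$ has action at most $C\bigl(M^{-2}|x_{m-1}-x_{n-1}|\bigr)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e_i$ be the $\varrho$-distance from the start of $\gamma_i$ to the corresponding point of the cycle. By \eqref{e_contr}, $e_{i+1}\le e_i/2+\delta$ cyclically, so $e_i\le2\delta$. Thus the $j$th point of $\gamma_i$ is within $2^{2-j}\delta$ of the corresponding point of the cycle. As $D(\cdot,a)$ is $\alpha$-H\"older uniformly in $a$, summation gives (i).

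(ii) Write $x=x_{m-1}$, $y=x_{n-1}$, $a=a_m$, $b=a_n$ and $\delta=M^{-2}|x-y|$. The path $(x_m,\dots,x_{n-1},G_ay)$ ends within $\delta$ of its start $G_ax$. Since $D(x,a)=D(y,b)=0$, its defect is
\begin{align*}
D(y,a)&\le D(y,a)+D(x,b)-D(x,a)-D(y,b)\\
&=v(G_ax)-v(G_ay)+v(G_by)-v(G_bx)\le2|v|_\alpha\delta^\alpha .
\end{align*}
Now apply (i), and enlarge $C$.
\end{proof}

We shall also use Poincar\'e recurrence in the following form.
\begin{itemize}
\item[(R)] If an event has probability $\theta>0$ for a stationary path, then for some $1\le n\le1/\theta$ it occurs at both of the times $0$ and $n$ with positive probability.
\end{itemize}
Indeed, $\lfloor1/\theta\rfloor+1$ consecutive translates of the event cannot be almost surely disjoint.

\section{A closing lemma and extremal cycles}\label{s_closing}

Throughout this section $\phi\in C^{0,\alpha}(I)$ is fixed. The counting argument in the next proof is an entropy version of the one in \cite{BQ07}.

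\begin{lemma}\label{l_BQ}
For every $\epsilon>0$ there are arbitrarily large $\kappa$ for which some cycle has action at most $e^{-\kappa}$ and length at most $\exp(\epsilon\kappa/\log\kappa)$.
\end{lemma}

\begin{proof}
Take a calibrated stationary path. Suppose first that $\PP(a_0\ge2^k)\ge k^{-2}$ for infinitely many $k$. For such $k$, (R) and Lemma~\ref{l_splice}(ii) give a cycle of length at most $k^2$ and action at most $C4^{-k\alpha}$. So we may take $\kappa=\alpha k$.

Otherwise $\EE\log a_0<\infty$, so $H_n\coloneqq H(a_1,\dots,a_n)$ is finite. The mutual information of two consecutive blocks of $n$ digits is $\cI_n=2H_n-H_{2n}\ge0$. By telescoping, $\sum_{j\ge0}2^{-j-1}\cI_{2^j}\le H_1$. Hence $\cI_n=o(n/\log n)$ along some sequence of $n$ tending to infinity.

Let $\pi$ be the law of a block of $n$ digits. Form a directed graph on the atoms of $\pi$, with an edge $w\to w'$ if the word $ww'$ has positive probability. Suppose that it has no closed walk of length at most $\ell$, and let $\cE$ be the set of walks $(w_1,\dots,w_\ell)$ with $\ell$ vertices. The vertices of such a walk are distinct. No nontrivial rearrangement of it is a walk, since an edge $w_j\to w_i$ with $i<j$ would give a closed walk of length at most $\ell$. Therefore $\pi^{\otimes\ell}(\cE)\le1/\ell!$.

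The stationary Markov chain whose consecutive pairs have the law of two consecutive blocks gives $\cE$ full mass. Its law on $\ell$ vertices has relative entropy $(\ell-1)\cI_n$ with respect to $\pi^{\otimes\ell}$. By \eqref{e_KL},
\[
\ell\,\cI_n\ge\log\ell!\ge\ell(\log\ell-1).
\]
It follows that the graph has a closed walk of some length $\ell\le1+e^{1+\cI_n}$.

For each edge $w\to w'$ of this walk there is a calibrated path of length $n$ from $T_w(I)$ to $T_{w'}(I)$. These intervals have length at most $2^{1-n}$. By Lemma~\ref{l_splice}(i), there is a cycle of length $n\ell$ and action $O(\ell2^{-n\alpha})$. Along our sequence $\log(n\ell)=o(n/\log n)$, so we may take $\kappa=\alpha n/2$.
\end{proof}

\begin{prop}\label{p_extremal}
Suppose that no cycle is calibrated. Then there are cycles $c$, of length $p$ and action $A=e^{-\kappa}$, with $p$ and $\kappa$ arbitrarily large, such that
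\begin{enumerate}
\item every cycle of action at most $\kappa^{39}A$ has length greater than $p/2$;
\item every cycle of action at most $A/e$ has length at least $(1+\kappa^{-2})p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\epsilon=10^{-3}$, take a large value $\kappa_0$ given by Lemma~\ref{l_BQ}, and put $R=\epsilon\kappa_0^2/\log\kappa_0$. For a cycle $c'$ of length $p'$ and action $e^{-\kappa'}<1$ define
\[
J(c')\coloneqq\log p'+R/\kappa'.
\]
The cycle of Lemma~\ref{l_BQ} has $J\le2R/\kappa_0$. All cycles with $J\le2R/\kappa_0$ have bounded length and $\kappa'\ge\kappa_0/2$. The action is continuous and nowhere zero, so by compactness $J$ has a minimizer $c$, and $\kappa\ge\kappa_0/2$. The action is bounded away from zero on cycles of bounded length, so $p\to\infty$ as $\kappa_0\to\infty$.

If $\kappa'\ge\kappa-39\log\kappa$, then $\kappa'\ge\kappa/2$, and minimality gives
\[
\log\frac p{p'}\le\frac R{\kappa'}-\frac R\kappa\le\frac{78R\log\kappa}{\kappa^2}\le312\,\epsilon<\log2 .
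\]
If $\kappa'\ge\kappa+1$, it gives $\log(p'/p)\ge R/(\kappa(\kappa+1))\ge\kappa^{-2}$.
\end{proof}

\section{H\"older potentials}\label{s_holder}

Fix $\alpha\in(0,1]$, and a smooth function $b\colon\R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. Put $b_{k,j}(x)=b(2^kx-j)$ for $k\ge1$ and $0\le j<2^k$, so that $\sum_jb_{k,j}\le3$. Let $\xi_{k,j}$ be independent exponential random variables of mean $1$, and define
\begin{equation}\label{e_series}
\Psi_\xi\coloneqq\sum_{k\ge1}k^{-3}2^{-k\alpha}\sum_{j}\xi_{k,j}b_{k,j}.
\end{equation}
The $k$th term has $C^{0,\alpha}$ norm $O(k^{-3}\max_j\xi_{k,j})$, and when $\alpha=1$ the same is true of its $C^1$ norm. Since $\sum_k2^ke^{-k}<\infty$, almost surely $\max_j\xi_{k,j}\le k$ for all large $k$. So the series converges almost surely in $C^{0,\alpha}(I)$, and in $C^1(I)$ if $\alpha=1$.

\begin{definition}
A function $\phi\in C^{0,\alpha}(I)$ is \emph{$k$-concentrated} if the following holds for every limit-maximizing measure $\mu$, and every cycle $(z_0,\dots,z_p)$ of action at most $k^{-18}2^{-k\alpha}$: at least $(1-k^{-4})p$ of the indices $i\in\{0,\dots,p-1\}$ satisfy
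\begin{equation}\label{e_heavy}
\mu\bigl(B(z_i,2^{1-k})\bigr)\ge(1-k^{-4})/p .
\end{equation}
\end{definition}

\begin{lemma}\label{l_random}
For every $\phi\in C^{0,\alpha}(I)$, almost surely $\phi+\Psi_\xi$ is $k$-concentrated for all large $k$.
\end{lemma}

\begin{proof}
Fix $k\ge2$. Write $\phi_\xi=\phi+\Psi_\xi$, $\eta=k^{-4}$ and $\lambda=k^{-13}2^{-k\alpha}$, and put
\[
f_j^-=\frac{Q(\phi_\xi)-Q(\phi_\xi-\lambda b_{k,j})}\lambda,\qquad
f_j^+=\frac{Q(\phi_\xi+\lambda b_{k,j})-Q(\phi_\xi)}\lambda .
\]
If $\mu$ is limit-maximizing for $\phi_\xi$, then $0\le f_j^-\le\int b_{k,j}\dd\mu\le f_j^+$. In particular $\sum_jf_j^-\le3$.

The variable $f_j^+$ is obtained from $f_j^-$ by increasing $\xi_{k,j}$ by $k^{-10}$. The form of the exponential density therefore gives $\EE f_j^+\le\exp(k^{-10})\,\EE f_j^-$, and so
\begin{equation}\label{e_mean}
\EE\sum_j(f_j^+-f_j^-)\le6k^{-10}.
\end{equation}

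Suppose that $\phi_\xi$ is not $k$-concentrated, as witnessed by $\mu$ and a cycle $c$ of length $p$. Assign each index $i$ violating \eqref{e_heavy} to one $j$ with $z_i\in[j2^{-k},(j+1)2^{-k}]$. Let $N_j$ be the number of indices assigned to $j$, so that $\sum_jN_j>\eta p$. If $N_j\ge1$, then $b_{k,j}$ vanishes outside a ball violating \eqref{e_heavy}, so $f_j^-<(1-\eta)/p$. On the other hand, integrating $\phi_\xi+\lambda b_{k,j}$ against $\mu_c$ gives
\[
f_j^+\ge\frac{N_j-A(c)/\lambda}p\ge\frac{N_j-\eta/2}p .
\]
Thus $f_j^+-f_j^-\ge\eta N_j/(2p)$ for every $j$, and $\sum_j(f_j^+-f_j^-)\ge\eta^2/2$. By \eqref{e_mean} this has probability at most $12k^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{prop}\label{p_holder}
If $\phi\in C^{0,\alpha}(I)$ is $k$-concentrated for all large $k$, then it has a calibrated cycle.
\end{prop}

\begin{proof}
Suppose not. Fix a calibrated stationary path with marginal $\mu$. Take $c=(z_0,\dots,z_p)$ and $A=e^{-\kappa}$ as in Proposition~\ref{p_extremal}, with $p$ and $\kappa$ large. Implied constants will depend only on $\phi$ and $\alpha$.

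Let $k$ and $k'$ be the largest integers with $2^{-k\alpha}\ge\kappa^{19}A$ and $2^{-k'\alpha}\ge\kappa^{38}A$. Then $k'\le k$, and both are comparable to $\kappa$. Put
\[
\delta=2^{1-k},\qquad\delta'=2^{1-k'},\qquad\eta=(k')^{-4}.
\]
Call a cycle \emph{cheap} if its action is at most $(1+2C)\delta^\alpha$, with $C$ as in Lemma~\ref{l_splice}. The cycle $c$ is cheap. For large $\kappa$, $k$-concentration applies to $c$, and $k'$-concentration applies to every cheap cycle.

\smallskip
\emph{Step 1. The points of a cheap cycle of length at most $p$ are more than $4\delta'$ apart.}
Otherwise the cycle contains a path of length at most $p/2$ whose ends are within $4\delta'$. Closing this path by Lemma~\ref{l_splice}(i) gives a cycle of action $O(\kappa^{38}A)$, contrary to Proposition~\ref{p_extremal}(i).

In particular the balls $B_i\coloneqq B(z_i,\delta)$, $i\in\mathbb Z/p\mathbb Z$, are disjoint. At least $(1-\eta)p$ of them are \emph{heavy}, meaning that they have mass at least $(1-\eta)/p$. So their union $U$ satisfies $\mu(U)\ge1-2\eta$.

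\smallskip
\emph{Step 2. Every cheap cycle has length at least $(1-4\eta)p$.}
Consider a cheap cycle of length $p'\le p$. By Step~1 and $k'$-concentration, the $p'$ balls of radius $\delta'$ about its points are disjoint and have total mass at least $1-2\eta$. By Step~1 applied to $c$, each of them meets at most one $B_i$. They therefore miss at least $(1-\eta)p-p'$ heavy balls. Hence $((1-\eta)p-p')(1-\eta)/p\le2\eta$, which gives the claim.

\smallskip
\emph{Step 3. Skips are rare.}
Call a time $n$ \emph{regular} if $x_n\in B_i$ and $x_{n+1}\in B_{i+1}$ for some $i$. We claim that
\begin{equation}\label{e_regular}
\PP(0\text{ is not regular})\le32\eta .
\end{equation}
If $m<n$, $x_m\in B_i$ and $x_n\in B_j$, let $g(m,n)\in\{1,\dots,p\}$ be congruent to $j-i$ modulo $p$. Follow $(x_m,\dots,x_n)$ by the arc of $c$ from $z_j$ to $z_i$, omitting the arc if $i=j$. Lemma~\ref{l_splice}(i) gives a cheap cycle of length $n-m+p-g(m,n)$. By Step~2,
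\begin{equation}\label{e_advance}
g(m,n)\le n-m+4\eta p .
\end{equation}

Let $N=\lfloor p/3\rfloor$, and let $Y$ be the number of $n\in\{0,\dots,N\}$ with $x_n\notin U$. For visits to $U$ during this period, \eqref{e_advance} gives $g\le p/2$. Hence $g(l,n)=g(l,m)+g(m,n)$ for any three such visits $l<m<n$. Apply \eqref{e_advance} to the first and last visits: the sum of $g$ over pairs of successive visits is at most $N+4\eta p$. There are at least $N-Y$ such pairs, so at most $Y+4\eta p$ of them have $g\ge2$.

It follows that at most $3Y+4\eta p$ of the times $0,\dots,N-1$ are not regular. Now $\EE Y\le2\eta(N+1)$ and $p\le5N$, so taking expectations proves \eqref{e_regular}.

\smallskip
\emph{Step 4. A better cycle.}
By \eqref{e_regular}, the times $0,\dots,k-1$ are all regular with probability at least $1-32k\eta$. So for some $i$ the event
\[
\{x_j\in B_{i+j}\text{ for all }0\le j\le k\}
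\]
has probability at least $(1-32k\eta)/p$. Since $k\eta=O(\kappa^{-3})$, (R) provides a calibrated path and an integer $1\le n<(1+\kappa^{-2})p$ with
\[
|x_j-x_{n+j}|\le2\delta\quad\text{for }0\le j\le k .
\]
If $a_j=a_{n+j}$ for all $1\le j\le k$, then $|x_k-x_{n+k}|\le2\delta^2$ by \eqref{e_contr}. In this case Lemma~\ref{l_splice}(i) gives a cycle of length $n$ and action $O(\delta^{2\alpha})$.

Otherwise choose $1\le j\le k$ with $a_j\ne a_{n+j}$, and let $a$ be the smaller of these digits. Let $x,y$ be the points $x_{j-1},x_{n+j-1}$, with $x$ the one to which $G_a$ is applied. As $|x-y|\le1/2$,
\[
2\delta\ge|x_j-x_{n+j}|\ge\frac1{a+x}-\frac1{a+1+y}\ge\frac1{12a^2}.
\]
Thus $a^{-2}\le24\delta$, and Lemma~\ref{l_splice}(ii) again gives a cycle of length $n$ and action $O(\delta^{2\alpha})$.

Finally $\delta^{2\alpha}=O(\kappa^{38}A^2)=o(A)$, so we have contradicted Proposition~\ref{p_extremal}(ii).
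\end{proof}

\section{Smooth potentials}\label{s_smooth}

Write $\psi_s(x)=e^{-sx}$. For $\fa\in\hN^\N$ let $\fa|n$ be the word formed by its first $n$ digits. For $f\in C^1(I)$ put
\[
L_\fa f(x)\coloneqq\sum_{n\ge1}(f\circ T_{\fa|n})'(x)=\sum_{n\ge1}(-1)^n(x_1\cdots x_n)^2f'(x_n),\qquad x_n=T_{\fa|n}(x).
\]
By \eqref{e_contr} this is jointly continuous in $(\fa,x)$, it satisfies $|L_\fa f|\le2\|f'\|_\infty$, and
\begin{equation}\label{e_tail}
|L_\fa f(x)-L_\fb f(x)|\le4\|f'\|_\infty|T_{\fa|n}'(x)|\qquad\text{if }\fa|n=\fb|n .
\end{equation}
When $a_1,\dots,a_n$ are finite and $[a_1,\dots,a_n]=p_n/q_n$, the recurrence for convergents gives
\begin{equation}\label{e_deriv}
x_1\cdots x_n=(q_n+p_nx)^{-1},\qquad T_{\fa|n}'(x)=(-1)^n(q_n+p_nx)^{-2}.
\end{equation}
In particular $|T_{\fa|n}''|\le2|T_{\fa|n}'|$. So $|L_\fa f|_\beta=O(\|f\|_{C^{1,\beta}})$, uniformly in $\fa$.

Let $\phi\in C^1(I)$ have a Lipschitz sub-action $u$. Say that $\fa$ is \emph{calibrated at $x$} if the path from $x$ with digits $\fa$ is calibrated. Every $x$ admits such a sequence, and the set of such pairs $(\fa,x)$ is closed. Applying \eqref{e_defect} to the paths with digits $\fa|n$ from $x$ and from $y$, and letting $n\to\infty$, we get
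\begin{equation}\label{e_support}
u(y)-u(x)\ge\int_x^yL_\fa\phi\qquad\text{for all }y\in I,\text{ if }\fa\text{ is calibrated at }x .
\end{equation}

\subsection{Large digits}

\begin{lemma}\label{l_digits}
Let $s\in(0,1]$, $\phi\in C^1(I)$ and $\phi_t=\phi+t\psi_s$. For almost every $t$ there is $M\in\N$ such that every step calibrated for $\phi_t$ has its digit in $\{1,\dots,M,\infty\}$.
\end{lemma}

\begin{proof}
Put $\Lambda_\fa f=f'(0)+L_\fa f(0)$. For the path from $x_0=0$ with digits $\fa$,
\[
-\Lambda_\fa\psi_s=s\sum_{n\ge0}(-1)^n(x_1\cdots x_n)^2e^{-sx_n}.
\]
The terms are nonincreasing in modulus, because $x_{n+1}^2\le(1+x_n)^{-2}\le e^{-x_n}$. So the right-hand side is at least $s(1-x_1^2e^{-sx_1})\ge s(1-e^{-s})>0$. We may therefore define $\Theta(\fa)=-\Lambda_\fa\phi/\Lambda_\fa\psi_s$.

Suppose that the conclusion fails at $t$. Then there are calibrated steps $(x,b)$ with $b$ finite and arbitrarily large. For such a step let $y=G_bx$, and choose $\fa$ calibrated at $y$. Since $v(G_{b\pm1}x)\le v(y)$, \eqref{e_support} shows that the integrals of $\phi_t'+L_\fa\phi_t$ from $y$ to $G_{b+1}x$ and from $y$ to $G_{b-1}x$ are both nonpositive. So this function has a zero in $[G_{b+1}x,G_{b-1}x]$. Letting $b\to\infty$ along a subsequence, we find $\fa$ calibrated at $0$ with $\Lambda_\fa\phi_t=0$. That is, $t=\Theta(\fa)$.

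Sequences containing $\infty$ give only countably many values of $\Theta$. Identify the other sequences with the irrationals $[a_1,a_2,\dots]$. By \eqref{e_tail} and \eqref{e_deriv}, $\Theta$ maps the irrationals in a cylinder of length $\ell$ to a set of diameter $O(\ell)$. Hence it maps Lebesgue null sets to null sets.

By ergodicity of the Gauss measure, the irrationals whose expansion omits some finite word form a null set. Also $\phi_t$ is constant for at most one $t$. So it suffices to show that calibrated paths omit some word when $\phi_t$ is nonconstant. If $D$ vanished identically, then $u$ and $v$ would both equal $v(0)$ everywhere, and $\phi_t$ would be constant. Thus, by continuity, $D(\cdot,a)>0$ on some cylinder $T_w(I)$, for some $a\in\N$. The word $wa$ is then omitted.
\end{proof}

\subsection{Entropy}

\begin{lemma}\label{l_sublevel}
Let $s\in(0,1]$ and $M\in\N$. There are $N,N'\in\N$ with the following property. If $\fa,\fb\in\{1,\dots,M\}^\N$ have $a_1\ne b_1$, if $F$ is a primitive of $L_\fa\psi_s-L_\fb\psi_s$, and if $0<\epsilon<1$, then $\{x\in I:|F(x)|\le\epsilon\}$ is covered by $N'$ intervals of length $\epsilon^{1/N}$.
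\end{lemma}

\begin{proof}
By \eqref{e_deriv},
\[
T_{\fa|n}(z)=T_{\fa|n}(0)+\frac{(-1)^nz}{q_n(q_n+p_nz)}.
\]
So the $n$th term of $L_\fa\psi_s$ is holomorphic except for an essential singularity at $-q_n/p_n\le-1$. These points are distinct, and converge to $-1/[a_1,a_2,\dots]$. On each compact subset of $\mathbb C$ avoiding this limit, the terms with large $n$ are holomorphic and $O(q_n^{-2})$. Hence $L_\fa\psi_s$ continues analytically, with singularities exactly at the points $-q_n/p_n$ and their limit. It therefore determines $\fa$.

On the half-plane $\operatorname{Re}z>-1/2$ the convergence is locally uniform, uniformly in $\fa$. So the functions $F'$ form a compact family of holomorphic functions there, none of which is zero. By compactness there are $N$ and $\gamma>0$ with $\max_{1\le j\le N}|F^{(j)}|\ge2\gamma$ on $I$, for all $F$.

Divide $I$ into a bounded number of intervals, on each of which $|F^{(j)}|\ge\gamma$ for one $j\le N$. If such an interval contains $j+1$ points with $|F|\le\epsilon$ and mutual distances at least $\lambda$, their divided difference gives $\gamma/j!\le(j+1)\epsilon\lambda^{-j}$. So $\lambda=O(\epsilon^{1/N})$, and the lemma follows.
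\end{proof}

\begin{lemma}\label{l_entropy}
Let $s\in(0,1]$, $\phi\in C^1(I)$ and $\phi_t=\phi+t\psi_s$. For almost every $t$ the following holds for all $M$: every ergodic maximizing measure of $\phi_t$ that is carried by $E_M$ has zero entropy.
\end{lemma}

\begin{proof}
The function $Q_t\coloneqq Q(\phi_t)$ is convex. So for almost every $t$ it has a derivative $\dot Q_t$, and $Q_{t+\sigma}-Q_t-\sigma\dot Q_t=O(\sigma^2)$. Fix such a $t$, and suppose that $\mu$ is as in the statement but has entropy $h>0$. Note that $\int\psi_s\dd\mu=\dot Q_t$. Take the stationary path given by the natural extension of $\mu$, and write $x=x_0$ and $w=(a_1,\dots,a_m)$, where $m$ is large.

Let $\sigma=2^{-m/2}$. Choose sub-actions $u_t,u_{t+\sigma}$ as in Proposition~\ref{p_HJL}, and put $g=(u_{t+\sigma}-u_t)/\sigma$, so that $|g|_1=O(1/\sigma)$. The defect of $(x_0,\dots,x_m)$ for $\phi_t$ is zero. Let $D_\sigma\ge0$ be its defect for $\phi_{t+\sigma}$. Then
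\[
\EE D_\sigma=m(Q_{t+\sigma}-Q_t-\sigma\dot Q_t)=O(m\sigma^2).
\]
Subtracting the two instances of \eqref{e_defect} gives
\[
\sum_{i=1}^m\psi_s(x_i)=g(x)-g(x_m)+m\frac{Q_{t+\sigma}-Q_t}\sigma-\frac{D_\sigma}\sigma .
\]
Up to an error $O(2^{-m/2})$, the value $g(x_m)$ depends only on $w$. As a function of $x$, the left-hand side has derivative $L_{\overline w}\psi_s+O(2^{-m})$, where $\overline w$ is the periodic extension of $w$. By Markov's inequality, we can therefore choose a primitive $F_w$ of $L_{\overline w}\psi_s$ for each $w$ so that
\begin{equation}\label{e_cob}
\PP\bigl(|F_w(x)-g(x)|\le2^{-m/4}\bigr)\to1\qquad\text{as }m\to\infty .
\end{equation}

Let $w'$ be a copy of $w$ that is conditionally independent of $w$ given $x$. The point $x$ determines, and is determined by, $(a_i)_{i\le0}$. So $H(w\mid x)=mh$, and the mutual information of $x$ and $(w,w')$ satisfies
\begin{equation}\label{e_info}
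\cI=H(w,w')-2mh\le2(H(w)-mh)=o(m).
\end{equation}
Since $H(a_1\mid x)=h>0$, the first digits of $w$ and $w'$ differ with a probability $2\theta>0$ independent of $m$.

Let $N,N'$ be as in Lemma~\ref{l_sublevel}. Choose $\epsilon>0$ so small that $n=\lfloor\epsilon m\rfloor$ satisfies $(2^{1-m/4})^{1/N}\le(M+1)^{-2n}$ for large $m$. Let $\cE$ be the set of triples $(x,w,w')$ such that
\begin{itemize}
\item the first digits of $w$ and $w'$ differ;
\item $|F_w(x)-F_{w'}(x)|\le2^{1-m/4}$;
\item the cylinder of order $n$ containing $x$ has $\mu$-measure at most $e^{-nh/2}$.
\end{itemize}
By \eqref{e_cob} and the Shannon--McMillan--Breiman theorem, $\PP(\cE)\ge\theta$ for large $m$.

Cylinders of order $n$ with digits at most $M$ have disjoint interiors, and length at least $(M+1)^{-2n}$. So for fixed $(w,w')$, Lemma~\ref{l_sublevel} confines $x$ to at most $3N'$ of them. Thus $\cE$ has measure at most $3N'e^{-nh/2}$ for the product of the laws of $x$ and $(w,w')$. Now \eqref{e_KL} gives $\cI\ge\theta nh/2-O(1)$, contradicting \eqref{e_info}.
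\end{proof}

\subsection{Aperiodic sets of zero entropy}

Call a subset of a metric space \emph{thin} if, for every $\epsilon>0$, it is a countable union of sets of upper box dimension at most $\epsilon$. Thin sets are separable and have Hausdorff dimension zero. Thinness is preserved by countable unions, finite products and locally H\"older maps.

Give $\{1,\dots,M\}^\N$ the metric $2^{-n}$, where $n$ is the first index of disagreement, and let $\cS_M$ be the union of all its subshifts of zero entropy. Given $\epsilon>0$, each such subshift consists of concatenations of words from a list of at most $2^{\epsilon n}$ words of some length $n$. There are countably many lists, so $\cS_M$ is thin. Hence so is
\[
Z_M\coloneqq\{[a_1,a_2,\dots]:\fa\in\cS_M\}.
\]

An \emph{$M$-selector} is a map $\tau\colon I\to I$ specified by breakpoints $0=y_0<\dots<y_l=1$ in $Z_M\cup\Q$, and digits $b_1,\dots,b_l\le M$. It equals $G_{b_i}$ on $[y_{i-1},y_i)$, and $G_{b_l}$ at $1$. Let $\fa_\tau(x)$ be the digit sequence of the path $(\tau^nx)_{n\ge0}$, and put
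\[
g_\tau f(y)\coloneqq\int_0^yL_{\fa_\tau(x)}f(x)\dd x .
\]
Let $\cZ$ be the set of all \emph{nonzero} continuous linear functionals on $C^1(I)$ of the following three types, where $M$ ranges over $\N$:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $f\mapsto L_\fa f(x)-L_\fb f(x)$, where $x\in Z_M$, $\fa,\fb\in\cS_M$ and $a_1\ne b_1$;
\item finite linear combinations, with rational coefficients, of the functionals $f\mapsto f(y)$ and $f\mapsto g_\tau f(y)$, where $y\in Z_M$ and $\tau$ is an $M$-selector;
\item $f\mapsto\int f\dd(\mu_c-\mu_{c'})$, where $c$ and $c'$ are simple cycles.
\end{enumerate}
Every functional of the form (I) is nonzero. Indeed, if $f=\log$ on $[1/(M+1),1]$, then \eqref{e_deriv} gives $L_\fa f(x)=-y/(1+xy)$ with $y=[a_1,a_2,\dots]$, and this determines $\fa$.

\begin{lemma}\label{l_thin}
For every $\beta\in(0,1]$, the set $\cZ$ is thin in the dual of $C^{1,\beta}(I)$.
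\end{lemma}

\begin{proof}
Type (III) is countable. A functional of type (I) is a H\"older function of $(x,\fa,\fb)$, by \eqref{e_tail} and the bound on $|L_\fa f|_\beta$. In type (II) there are countably many choices of coefficients and digits, and the dependence on the points $y$ is Lipschitz. It remains to prove H\"older dependence on the breakpoints.

Let $\tau,\tau'$ have the same digits, with corresponding breakpoints within $\epsilon$. They agree outside a set $X$ of Lebesgue measure at most $l\epsilon$. The sequences $\fa_\tau(x)$ and $\fa_{\tau'}(x)$ share their first $n$ digits unless $\tau^jx\in X$ for some $j<n$. At each point, $\tau^j$ equals one of $M^j$ maps $T_w$, each with $|T_w'|\ge(M+1)^{-2j}$. So the exceptional $x$ have measure at most $(M+1)^{3n}l\epsilon$. By \eqref{e_tail},
\[
\|g_\tau f-g_{\tau'}f\|_\infty\le4\|f'\|_\infty\bigl((M+1)^{3n}l\epsilon+2^{1-n}\bigr).
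\]
Taking $n$ to be about a small multiple of $\log(1/\epsilon)$ gives a H\"older bound.
\end{proof}

\begin{prop}\label{p_obstruction}
Let $\phi\in C^1(I)$ have a nonatomic ergodic maximizing measure, whose support $K$ lies in $E_M$ and has zero topological entropy. Then $\Lambda\phi=0$ for some $\Lambda\in\cZ$.
\end{prop}

\begin{proof}
We have $G(K)=K\subseteq Z_M$, and $K$ is a Cantor set of Lebesgue measure zero. By continuity, every step from $Gy$ to $y\in K$ is calibrated. Call $\fa$ a \emph{history} of $x\in K$ if the path from $x$ with digits $\fa$ stays in $K$. Every point of $K$ has a history, and histories are calibrated. They belong to $\cS_M$, since their subwords are reversals of words occurring in $K$. We may assume that no functional of type (I) vanishes at $\phi$.

\smallskip
\emph{Step 1. A selector.}
Suppose that $y_n\in K$ decrease strictly to $x$, and have histories $\fb_n\to\fb$. Then $\fb$ is a history of $x$. For any history $\fa$ of $x$, \eqref{e_support} gives
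\[
\int_x^{y_n}L_\fa\phi\le u(y_n)-u(x)\le\int_x^{y_n}L_{\fb_n}\phi .
\]
So $\fb$ maximizes $L_\fa\phi(x)$ among the histories $\fa$ of $x$. By our assumption, this determines the first digit of $\fb$. Consequently, all histories of points of $K$ slightly to the right of $x$ have the same first digit. The same argument applies on the left.

Cover $K$ by finitely many such neighbourhoods of points $x\in K$, with rational endpoints in $I$. Let $P$ consist of these points $x$, the endpoints, and $0,1,1/2,\dots,1/M$. Then there is an $M$-selector $\tau$, with breakpoints $P$, such that for every $x\in K\smallsetminus P$ the point $\tau x$ is the only preimage of $x$ in $K$.

\smallskip
\emph{Step 2. Flattening.}
A \emph{gap} is a bounded component of $\R\smallsetminus K$. Only finitely many gaps have closure meeting $P$. Choose $\epsilon>0$ smaller than the $\varrho$-length of each of these, and call a gap \emph{short} if its $\varrho$-length is at most $\epsilon$.

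If $(x,y)$ is short, then $\tau$ equals a single $G_a$ on $[x,y]$, and $\tau x,\tau y\in K$. As $G(K)=K$, the image of $(x,y)$ is a gap, and it is short by \eqref{e_contr}. By induction, $\fa_\tau$ is constant on $[x,y]$, and its value is a history of both $x$ and $y$. Applying \eqref{e_support} at both ends gives
\[
u(y)-u(x)=g_\tau\phi(y)-g_\tau\phi(x).
\]
Remove from the convex hull of $K$ the finitely many gaps that are not short, leaving disjoint compact intervals $J_1,\dots,J_l$. The function $u-g_\tau\phi$ is Lipschitz, it has zero increment across each short gap, and $K$ is null. So it equals a constant $\gamma_i$ on each $K\cap J_i$.

\smallskip
\emph{Step 3. The functional.}
Draw an edge $e\colon i\to j$ whenever some $y_e\in K\cap J_j$ has $Gy_e\in J_i$, and fix one such point for each edge. Put
\[
k_e(f)=f(y_e)+g_\tau f(y_e)-g_\tau f(Gy_e).
\]
Calibration gives $k_e(\phi)=Q(\phi)+\gamma_i-\gamma_j$.

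The graph is strongly connected, by ergodicity. It is not a single circuit, since the first continued fraction digit is constant on each $K\cap J_i$ and $K$ is infinite. So a shortest closed walk $\Gamma$ misses some vertex $j_0$; otherwise any additional edge would give a shorter one. Let $\Gamma'$ be a closed walk through $j_0$. Define $\Lambda$ as the average of $k_e$ along $\Gamma'$ minus its average along $\Gamma$. Then $\Lambda\phi=0$.

To see that $\Lambda\ne0$, take a smooth $f$ equal to $1$ near $J_{j_0}$ and to $0$ near the other $J_i$. Almost every point of each $J_i$ lies in a short gap, and its $\tau$-orbit then stays in short gaps, where $f'=0$. So $g_\tau f$ is constant on each $J_i$. Hence $\Lambda f$ is the proportion of the vertices of $\Gamma'$ that equal $j_0$, which is positive. Thus $\Lambda\in\cZ$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t_B}]
Let $S$ be the set of $s\in(0,1]$ such that $\Lambda\psi_s=0$ for some $\Lambda\in\cZ$. For $\Lambda\in\cZ$ the analytic function $s\mapsto\Lambda\psi_s$ is not identically zero, because polynomials are dense in $C^1(I)$. So each of its zeros is a simple zero of $s\mapsto\Lambda(\partial_s^j\psi_s)$ for some $j\ge0$. By the implicit function theorem, near such a pair $(\Lambda,s)$ the solutions of $\Lambda(\partial_s^j\psi_s)=0$ form the graph of a Lipschitz function of $\Lambda\in C^{1,1}(I)^*$. By separability, countably many such graphs suffice. So $S$ is thin, by Lemma~\ref{l_thin}.

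Fix $s\in(0,1]\smallsetminus S$ and $\phi\in C^{1,\beta}(I)$, and put $\phi_t=\phi+t\psi_s$. The set $\{-\Lambda\phi/\Lambda\psi_s:\Lambda\in\cZ\}$ is a locally Lipschitz image of $\cZ$, so it is Lebesgue null. Take $t$ outside this set and outside the null sets of Lemmas~\ref{l_digits} and~\ref{l_entropy}, such that $Q(\phi_t)$ is differentiable at $t$.

Consider an ergodic stationary path that is calibrated for $\phi_t$, with marginal $\mu$. If the digit $\infty$ has positive probability, the path is almost surely a concatenation of calibrated cycles through $0$. Then $\mu$ is a countable convex combination of limit-maximizing measures $\mu_c$ with $c$ simple.

Otherwise, by Lemma~\ref{l_digits}, $\mu$ is an ergodic $G$-invariant measure with support $K\subseteq E_M$ for some $M$. Every invariant measure on $K$ is maximizing. By Lemma~\ref{l_entropy} and the variational principle, $K$ has zero topological entropy. No member of $\cZ$ vanishes at $\phi_t$, so Proposition~\ref{p_obstruction} shows that $\mu$ has an atom. Thus $\mu=\mu_c$ for a simple cycle $c$.

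By differentiability, all limit-maximizing measures of $\phi_t$ give $\psi_s$ the same integral. As $s\notin S$, the functionals of type (III) show that at most one of these measures has the form $\mu_c$ with $c$ simple. By ergodic decomposition of stationary paths, this $\mu_c$ is the unique limit-maximizing measure of $\phi_t$.

Finally, for each simple cycle $c$, the set $\mathcal T_c$ of parameters at which $\mu_c$ is limit-maximizing is a closed interval, possibly empty or degenerate. The interiors of these countably many intervals cover almost all of $\R$. Suppose that $\nu$ is limit-maximizing at an interior point of $\mathcal T_c$. The affine function $t\mapsto\int\phi_t\dd(\mu_c-\nu)$ is nonnegative on $\mathcal T_c$ and vanishes at that point, so it vanishes throughout $\mathcal T_c$. Since uniqueness holds for almost every $t$, we get $\nu=\mu_c$.
\end{proof}

\section{Prevalence of finite optimization}\label{s_proofs}

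\begin{proof}[\bf Proof of Theorem~\ref{t_A}]
The set $\Flock(V)$ is open by definition. Let $\alpha$ be the H\"older exponent if $V=C^{0,\alpha}(I)$, and let $\alpha=1$ otherwise. In all cases $V$ embeds continuously in $C^{0,\alpha}(I)$.

There is a random $\Psi_0\in V$, with compactly supported law, such that for every $\phi\in V$ the function $\phi+\Psi_0$ almost surely has a calibrated cycle. For $V=C^{0,\alpha}(I)$ or $C^1(I)$, take the series \eqref{e_series} conditioned on the event that $\xi_{k,j}\le k$ for all $k,j$. This event has probability $\prod_k(1-e^{-k})^{2^k}>0$. It is a compact product of intervals, on which $\xi\mapsto\Psi_\xi\in V$ is continuous. Lemma~\ref{l_random} and Proposition~\ref{p_holder} give the required property. For the other spaces take $\Psi_0=t\psi_s$, with $s\in(0,1]\smallsetminus S$ fixed and $t$ uniform in $[0,1]$, and use the proof of Theorem~\ref{t_B}.

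Enumerate the simple cycles as $c_1,c_2,\dots$. Let $\mathcal N_n$ be the closed set of functions in $V$ for which $\mu_{c_n}$ is limit-maximizing, and let $\chi_n\in V$ be given by Proposition~\ref{p_lock} for $c_n$. By that proposition,
\begin{equation}\label{e_ray}
\phi\in\mathcal N_n\text{ and }t>0\quad\Longrightarrow\quad\phi-t\chi_n\in\Flock(V).
\end{equation}
So each line with direction $\chi_n$ meets $\mathcal N_n\smallsetminus\Flock(V)$ in at most one point.

Let $t_1,t_2,\dots$ be uniform in $[0,1]$, and independent of each other and of $\Psi_0$. Put
\[
\Psi=\Psi_0+\sum_n\epsilon_nt_n\chi_n .
\]
Here $\epsilon_n>0$ are so small that the series converges uniformly in $(t_n)$, in $C^{0,\alpha}(I)$ if $\alpha<1$ and in $\cH$ if $\alpha=1$. Then $\Psi$ has compactly supported law in $V$.

Fix $\phi\in V$. Conditioning on $(t_n)$ shows that $\phi+\Psi\in\bigcup_n\mathcal N_n$ almost surely. Conditioning on all variables except $t_n$ shows that $\phi+\Psi\notin\mathcal N_n\smallsetminus\Flock(V)$ almost surely. Hence $\phi+\Psi\in\Flock(V)$ almost surely, which is prevalence.

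The sets $\Flock(V)$ and $\bigcup_n\mathcal N_n$ are invariant under multiplication by positive scalars. So for almost every $\Psi$, both contain $\phi+\Psi/m=(m\phi+\Psi)/m$ for all $m\in\N$. Therefore both are dense. Density of $\bigcup_n\mathcal N_n$ shows that every locked measure is some $\mu_{c_n}$. Conversely, $-\chi_n$ locks $\mu_{c_n}$, by Proposition~\ref{p_lock} with $\phi=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c_C}]
The set of locked parameters is open. Its measure in a given ball is a lower semicontinuous function of $(\phi_0,\dots,\phi_N)$, so the tuples for which it has full measure form a Borel set. Fix any tuple, and replace $\phi_0$ by $\phi_0+\Psi$, with $\Psi$ as above. Each parameter is almost surely locked. By Fubini's theorem, almost surely almost every parameter is locked.
\end{proof}

\appendix
\section{Finite locking property}

For H\"older perturbations, locking estimates of the following kind appear in \cite[Section~7 and Appendix]{HJL25}, and go back to \cite{YH99} for periodic orbits. We need a version in which the locking function is a polynomial.

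\begin{prop}\label{p_lock}
Let $c$ be a simple cycle and $\alpha\in(0,1]$. There is $\chi\in C^{0,\alpha}(I)$, a polynomial if $\alpha=1$, such that
\begin{equation}\label{e_lock}
\Bigl|\int f\dd(\nu-\mu_c)\Bigr|\le\|f\|_\alpha\int\chi\dd(\nu-\mu_c)\qquad\text{for all }f\in C^{0,\alpha}(I),\ \nu\in\Mb .
\end{equation}
Consequently, if $\mu_c$ is limit-maximizing for $\phi$, then it is the unique limit-maximizing measure of $\phi-t\chi+f$ whenever $\|f\|_\alpha<t$.
\end{prop}

\begin{proof}
Label the points of $c$ as $z_0,\dots,z_{p-1}$, with $z_0=0$ if $0$ lies on $c$. Let $U_i=B(z_i,\epsilon)$ and $W=I\smallsetminus\bigcup_iU_i$. For small $\epsilon$ the $U_i$ have disjoint closures, and
\begin{equation}\label{e_edge}
x\in U_i,\quad G_ax\in U_j,\quad z_j\ne0\quad\Longrightarrow\quad G_az_i=z_j .
\end{equation}
Indeed, $z_j\ne0$ bounds $a$ independently of small $\epsilon$, and $|G_az_i-z_j|<2\epsilon$.

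If $j\ge1$ in \eqref{e_edge}, then $i<j$. To see this, note that $z_i$ and $z_{j-1}$ are both congruent to $1/z_j$ modulo $1$. So $i=j-1$ unless $\{z_i,z_{j-1}\}=\{0,1\}$. As $G_ax=1$ forces $x=0$, in that case $z_0=0$ and $z_1=1$, and $(i,j)=(1,1)$ is impossible. So $i=0$.

Thus, between two visits to $U_j$ with $j\ge1$, any path visits $U_0\cup W$. Fix $\nu\in\Mb$, and write $m_j=\nu(U_j)$ and $m_*=\nu(W)$. Counting the visits of a stationary path with marginal $\nu$ gives $m_j\le m_0+m_*$. Put
\[
\Delta=\sum_j(m_0-m_j)=pm_0-1+m_* .
\]
Then $\sum_j|m_0-m_j|\le\Delta+2pm_*$, and so
\begin{equation}\label{e_masses}
\sum_j|m_j-1/p|\le2\sum_j|m_0-m_j|+m_*\le2\Delta+(4p+1)m_* .
\end{equation}

Let $\omega$ be a positive multiple of $x^\alpha\prod_{j\ge1}(x-z_j)^2$ if $z_0=0$, and of $\prod_{j\ge0}(x-z_j)^2$ otherwise. Choose the multiple so large that $\omega\ge1$ on $W$, and that $\omega(x)\ge x^\alpha$ on $U_0$ if $z_0=0$. Put $\Omega=\int\omega\dd\nu\ge m_*$. Define $e(x)=\varrho(x,z_i)^\alpha$ on $U_i$, and $e=1$ on $W$, so that $0\le e\le1$. Every step from $x$ to $y$ satisfies
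\[
e(y)\le2^{-\alpha}e(x)+\omega(x)+\omega(y).
\]
This is clear if $x$ or $y$ lies in $W$, or if $y\in U_0$ and $z_0=0$. In the remaining cases it follows from \eqref{e_edge} and \eqref{e_contr}. Taking expectations gives $\int e\dd\nu=O(\Omega)$, where constants depend only on $c$ and $\alpha$. Hence
\begin{equation}\label{e_project}
\Bigl|\int f\dd\nu-\sum_jm_jf(z_j)\Bigr|\le2\|f\|_\alpha\int e\dd\nu=O(\|f\|_\alpha\Omega).
\end{equation}

Let $\zeta$ be a polynomial with $\zeta(z_0)=p-1$, and $\zeta(z_j)=-1$ for $j\ge1$. Then \eqref{e_project} gives $\Delta=\int\zeta\dd\nu+O(\Omega)$. Combining this with \eqref{e_masses} and \eqref{e_project}, we find a constant $C'$ such that
\[
\Bigl|\int f\dd(\nu-\mu_c)\Bigr|\le\|f\|_\alpha\Bigl(2\int\zeta\dd\nu+C'\Omega\Bigr).
\]
Both $\zeta$ and $\omega$ have zero integral for $\mu_c$, so $\chi=2\zeta+C'\omega$ satisfies \eqref{e_lock}.

If $\nu\ne\mu_c$, then \eqref{e_lock} forces $\int\chi\dd(\nu-\mu_c)>0$. So if $\mu_c$ is limit-maximizing for $\phi$ and $\|f\|_\alpha<t$, then
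\[
\int(\phi-t\chi+f)\dd(\nu-\mu_c)\le(\|f\|_\alpha-t)\int\chi\dd(\nu-\mu_c)<0 .\qedhere
\]
\end{proof}

\end{document}
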